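\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\arr}{\operatorname{arr}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pa}{\operatorname{par}}
\newcommand{\NIL}{\mathrm{NIL}}

\title{Query-Optimal Quantum Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a quantum algorithm that computes single-source shortest paths in a directed graph with $n$ vertices and nonnegative weights using $O(n^{3/2})$ queries to the adjacency matrix. For undirected graphs with $m$ edges given by adjacency arrays, we present a second algorithm that uses $O(\sqrt{nm})$ queries. Both bounds are independent of the weights and optimal up to a constant factor. The previous bounds were larger by a factor of $\lg n$. We thus close, in these settings, the gap left by D\"urr, Heiligman, H\o yer and Mhalla in 2004. Each algorithm is a deterministic schedule of minimum-finding calls in which the cost decays geometrically from level to level. The results concern queries rather than running time, and the case of directed graphs given by arrays remains open.
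\end{abstract}

\section{Introduction}

Single-source shortest paths (SSSP) is a basic primitive of graph algorithms, and it was among the first graph problems to receive a quantum speedup. Given a graph with $n$ vertices, $m$ edges, nonnegative weights and a source $s$, the task is to find all distances from $s$ and a shortest-path tree. D\"urr, Heiligman, H\o yer and Mhalla~\cite{DHHM06} showed that a bounded-error quantum algorithm needs $\Omega(n^{3/2})$ queries if the graph is given by its adjacency matrix, and $\Omega(\sqrt{nm})$ queries if it is given by adjacency arrays. We write $\lg$ for the binary logarithm and assume $m\ge n$.

For minimum spanning trees, the same paper matched these bounds exactly. For SSSP it gave a quantum version of Dijkstra's algorithm~\cite{Dij59} with $O(\sqrt{nm}\lg^{3/2}n)$ queries (see Apers and de Wolf~\cite{AdW22} for a correction to that algorithm). To our knowledge the best previous bound is that of Furrow~\cite{Fur08}, namely $O(\sqrt{nm}\lg n)$, or $O(n^{3/2}\lg n)$ for a matrix. The logarithm has been removed for \emph{unweighted} graphs, by Lin and Lin~\cite{LL16} for matrices and by Beigi and Taghavi~\cite{BT20} for arrays. Those proofs use the fact that breadth-first search never revises the first edge that reaches a vertex. With weights, the best edge into a vertex may be revised $\Omega(n)$ times.

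This leaves the question of whether weights raise the quantum query complexity of SSSP at all. We show that in the matrix model they do not: the complexity is $\Theta(n^{3/2})$, for directed and for undirected graphs (Theorem~\ref{thm:qmatrix}). We also show that for undirected graphs in the array model it is $\Theta(\sqrt{nm})$ at every density (Theorem~\ref{thm:qarray}). Both algorithms return exact distances, and their constants do not depend on the range or precision of the weights. For directed graphs in the array model we obtain no improvement.

\subsection{Technical Overview}

Better error reduction alone does not remove the last logarithm. The algorithm of~\cite{DHHM06} groups the settled vertices into batches of sizes $1,2,4,\dots$, and it spends about $\sqrt{nm}$ queries on each of these $\lg n$ levels.

In Section~\ref{sec:oracle} we work with an error-free oracle that finds the minimum of $N$ input entries at cost $\sqrt N$, and we build two structures whose levels have geometrically decaying costs:
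\begin{itemize}
\item For matrices (Sections~\ref{sec:levels} and~\ref{sec:settle}) we keep the batches of~\cite{DHHM06}, but a small batch of rows is searched only against a small set of columns. To exclude the other columns, each row holds one pending edge per level. Pending edges go back to Spira~\cite{Spi73}. We keep their heads distinct, so that settling a vertex invalidates at most one per level, in the spirit of Eppstein's conga lines~\cite{Epp00}.
\item For undirected arrays (Sections~\ref{sec:merge}--\ref{sec:deep}) we use a component hierarchy of the minimum spanning tree, as Thorup~\cite{Tho99} and Pettie and Ramachandran~\cite{PR05} do. Their algorithms relax every edge. We relax an edge at once only if it gives a large improvement, which happens $O(n)$ times. Small improvements are recovered by searching a cluster of vertices shortly before it is reached. The main difficulty is that the hierarchy may be deep, so that a vertex lies in many clusters.
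\end{itemize}
In Section~\ref{sec:quantum} we replace the oracle by quantum queries at a constant-factor loss. This step is a standard use of the adversary characterization of query complexity~\cite{LMRSS11}.

\section{Shortest Paths with a Minimum Oracle}\label{sec:oracle}

We first solve the problem in a deterministic model. The vertex set $V$, the source $s$ and an arbitrary finite set $W\subseteq\mathbb R_{\ge0}$ of possible weights are fixed. The input is a string of \emph{entries}, indexed by \emph{positions}, in one of two forms:
\begin{itemize}
\item In the \emph{matrix model}, position $(u,v)$ holds the weight $w(u,v)$, or $\infty$ if there is no edge from $u$ to $v$.
\item In the \emph{array model}, the degrees are given, and position $(u,i)$ holds the other endpoint and the weight of the $i$th edge out of $u$. The arrays are unordered. An undirected edge appears in the arrays of both its endpoints.
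\end{itemize}
The input is accessed only by \emph{calls}. A call specifies a set $P$ of positions and a rule that maps a position and its entry to a \emph{score}. Scores lie in a totally ordered set with largest element $\infty$. The call returns the first position of least score in $P$ together with its entry, or $\NIL$ if all scores are $\infty$. Its \emph{cost} is $\sqrt{|P|}$. All other computation is free.

Let $D(v)$ be the distance from $s$ to $v$. An edge is \emph{known} once a call has returned it. Both algorithms grow a set $S$ of \emph{settled} vertices. A vertex $u$ receives a fixed label $\lambda(u)$ when it is settled, and we shall prove that $\lambda(u)=D(u)$. The \emph{arrival time} of an edge $e=(u,v)$ with $u\in S$ is
\[
\arr(e)=\lambda(u)+w(e).
\]
Appendix~\ref{app:glossary} lists the notation.

\subsection{Structure of the Levels}\label{sec:levels}

Consider a directed graph in the matrix model. Let $L=\lceil\lg(n+1)\rceil$, so that $n<2^L\le 2n$. Suppose that $t$ vertices have been settled.

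\textbf{The row set} $R_\ell$, for $0\le\ell\le L$, consists of the last $t\bmod 2^\ell$ settled vertices. Hence
\[
\emptyset=R_0\subseteq R_1\subseteq\dots\subseteq R_L=S.
\]

\textbf{The column sets} are chosen by the algorithm and satisfy
\[
C_0\subseteq C_1\subseteq\dots\subseteq C_L=V\setminus S.
\]
Initially $t=0$ and all column sets except $C_L$ are empty. At every level $1\le\ell\le L$ we maintain two invariants.
\begin{itemize}
\item \emph{The column invariant.} For every $v\in C_\ell$, among the edges from $R_\ell\setminus R_{\ell-1}$ to $v$, one of least arrival time is known, if there is any.
\item \emph{The row invariant.} Every $u\in R_{\ell-1}$ has a \emph{claim} $c_\ell(u)$. If $c_\ell(u)=\NIL$, then $u$ has no edge into $C_\ell\setminus C_{\ell-1}$. Otherwise $c_\ell(u)\in C_{\ell-1}$, the edge $(u,c_\ell(u))$ is known, and
\[
w(u,c_\ell(u))\le w(u,v)\qquad\text{for all }v\in C_\ell\setminus C_{\ell-1}.
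\]
The claims of level $\ell$ other than $\NIL$ are distinct.
\end{itemize}

\begin{lemma}\label{lem:cover}
Suppose that the invariants hold. For every edge $e$ from $S$ to $V\setminus S$ there is a known edge $e'$ from $S$ to $V\setminus S$ with $\arr(e')\le\arr(e)$.
\end{lemma}
\begin{proof}
Let $e=(u,v)$, and take the least $\ell$ with $(u,v)\in R_\ell\times C_\ell$. Since $R_0$ is empty, $\ell\ge1$. If $u\notin R_{\ell-1}$, the column invariant supplies $e'$. Otherwise $v\in C_\ell\setminus C_{\ell-1}$, and we take $e'=(u,c_\ell(u))$.
\end{proof}

\textbf{The operation} $\text{pull}(v,\ell)$ makes one call on $(R_\ell\setminus R_{\ell-1})\times\{v\}$, with arrival times as scores. It establishes the column invariant for $v$ at level $\ell$, at cost at most $2^{\ell/2}$.

\textbf{The operation} $\text{claim}(u,\ell)$ makes one call on $\{u\}\times(C_\ell\setminus C_{\ell-1})$, with weights as scores. If the answer is $\NIL$, it sets $c_\ell(u):=\NIL$. If the answer is an edge $(u,c)$, it sets $c_\ell(u):=c$, inserts $c$ into all of $C_0,\dots,C_{\ell-1}$, and runs $\text{pull}(c,j)$ for $1\le j<\ell$.

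The insertion removes $c$ from $C_\ell\setminus C_{\ell-1}$ and changes no other difference $C_j\setminus C_{j-1}$, so it invalidates no existing claim. The new claim is distinct from the other claims of level $\ell$, because $c$ was outside $C_{\ell-1}$. The pulls give the column invariant for $c$ at its new levels.

\subsection{Settling a Vertex}\label{sec:settle}

The first vertex to be settled is $u_1=s$, with label $0$. For $t>1$, we take a known edge of least arrival time from $S$ to $V\setminus S$. Its head is $u_t$, its arrival time is $\lambda(u_t)$, and the edge joins the output tree. If there is no such edge, we stop.

Let $2^k$ be the largest power of two dividing $t$, and note that $k<L$. When $u_t$ joins $S$, the sets $R_0,\dots,R_k$ become empty and every other row set gains $u_t$. We then repair the structure as follows.
\begin{enumerate}
\item Delete $u_t$ from all column sets. Empty $C_0,\dots,C_k$, and discard the claims of levels at most $k+1$.
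\item Run $\text{pull}(v,k+1)$ for every $v\in C_{k+1}$.
\item For $\ell=k+2,\dots,L$, run $\text{claim}(u_t,\ell)$. If some vertex $u$ has $c_\ell(u)=u_t$, also run $\text{claim}(u,\ell)$.
\end{enumerate}

\begin{lemma}\label{lem:repair}
These steps restore the invariants. Moreover, $|C_\ell|\le h_\ell2^\ell$ at all times, where $h_\ell=2(L-\ell)+1$.
\end{lemma}
\begin{proof}
The set $R_\ell\setminus R_{\ell-1}$ is empty for $\ell\le k$ and unchanged for $\ell\ge k+2$. Step 2 handles $\ell=k+1$, and every later insertion performs its own pulls. This gives the column invariant.

The row invariant is vacuous for $\ell\le k+1$. For $\ell\ge k+2$, the difference $C_\ell\setminus C_{\ell-1}$ can only shrink, and $C_{\ell-1}$ loses at most the vertex $u_t$. Thus the only vertices that need a new claim are $u_t$ and the vertex, if any, that had claimed $u_t$. Step 3 handles both.

Since claims are distinct, step 3 makes at most two claims per level. It therefore inserts at most $2(L-\ell)$ vertices into $C_\ell$. For $\ell<L$, this set starts empty and is emptied whenever $2^\ell$ divides $t$, which gives the size bound. Finally, $|C_L|\le n<2^L$.
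\end{proof}

\begin{theorem}\label{thm:matrix}
SSSP in a directed graph in the matrix model can be solved by calls of total cost $O(n^{3/2})$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:cover} and~\ref{lem:repair}, the algorithm always selects an edge of least arrival time among \emph{all} edges leaving $S$, and it stops only when no edge leaves $S$. It is therefore an execution of Dijkstra's algorithm.

Fix a level $\ell$. There are at most $2n$ claims at this level, and the row call of each costs at most $\sqrt{h_\ell2^\ell}$. Step 2 is run with $k+1=\ell$ at most $n/2^{\ell-1}$ times, which accounts for at most $2h_\ell n$ pulls. Insertions into $C_\ell$ account for at most $h_\ell n$ further pulls. The level thus costs at most $5h_\ell n2^{\ell/2}$. Substituting $j=L-\ell$, the total is at most
\[
5n\,2^{L/2}\sum_{j\ge0}(2j+1)2^{-j/2}=O(n^{3/2}).\qedhere
\]
\end{proof}

\subsection{Structure of the Merge Tree}\label{sec:merge}

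For the rest of Section~\ref{sec:oracle}, the graph is undirected and given by arrays. Restricting the heads of the edges no longer shortens a search, so we need a different structure.

\textbf{The spanning tree} $F$ is found by Bor\r{u}vka's algorithm, as in~\cite{DHHM06}. In round $i=0,1,\dots$, each current tree makes one call on the arrays of its vertices to find its lightest leaving edge, with ties broken by a fixed order on vertex pairs. A tree that receives $\NIL$ retires. At most $n/2^i$ trees take part in round $i$, so by the Cauchy--Schwarz inequality the round costs at most $\sqrt{2mn/2^i}$. We obtain a minimum spanning forest at cost $O(\sqrt{nm})$.

We keep only the component of $s$ and contract the tree edges of weight zero. A contracted vertex owns the concatenation of the arrays of its members. Loops receive score $\infty$ from now on, and parallel edges are allowed. Let $V$ and $F$ denote the resulting vertex set and tree, while $n$ and $m$ keep their original values. We use the \emph{cycle property}: every edge on the path in $F$ between the endpoints of an edge $e$ weighs at most $w(e)$. In particular, all remaining non-loop edges have positive weight.

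Let $\delta$ be the distance in $F$, and let $\diam(X)$ be the diameter of $X\subseteq V$ under $\delta$. If $X$ is connected in $F$, its \emph{length} $\mu(X)$ is the total weight of the tree edges inside it, so $\diam(X)\le\mu(X)$. With $d=m/n$ and $\deg(v)$ the length of the array of $v$, the \emph{mass} of a set is
\[
M(X)=\sum_{v\in X}\bigl(1+\deg(v)/d\bigr).
\]
Then $|X|\le M(X)\le3n$, and a call on the arrays of $X$ costs at most $\sqrt{d\,M(X)}$. Since $n\sqrt d=\sqrt{nm}$, we can afford any family of such calls with $\sum\sqrt{M(X)}=O(n)$.

\textbf{The merge tree} is obtained by inserting the edges of $F$ in order of nondecreasing weight. Its \emph{nodes} are the vertex sets of the components that arise, from the singletons up to the root $V$. A node $X\ne V$ has a parent $\pa(X)$, and $r(X)$ is the weight of the edge that merges $X$ with its sibling. We set $r(V)=\infty$. Both $r$ and $\mu$ are nondecreasing towards the root. For $X\ne V$, all tree edges inside $\pa(X)$ weigh at most $r(X)$, and all tree edges leaving $X$ weigh at least $r(X)$. With the cycle property, this gives
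\begin{equation}\label{eq:node}
\mu(X)\le M(X)\,r(X),\qquad r(X)\le\mu(\pa(X)),\qquad w(e)\ge r(X)\ \text{ for every edge $e$ leaving $X$.}
\end{equation}

Following~\cite{ST83}, call the child of larger mass \emph{heavy} and the other child \emph{light}, breaking ties arbitrarily. A \emph{heavy path} starts at its \emph{top}, which is the root or a light node, and follows heavy children down to a leaf. The \emph{rank} of a light node $B$ is $\lfloor\lg M(B)\rfloor$. Since $M(\pa(B))\ge2M(B)$, light nodes of equal rank are disjoint. Those of rank $\rho$ therefore have total mass at most $3n$ and number at most $3n/2^\rho$. Hence
\begin{equation}\label{eq:light}
\sum_{B\text{ light}}(\operatorname{rank}(B)+5)\sqrt{M(B)}\le\sum_{\rho\ge0}\frac{3n}{2^\rho}(\rho+5)2^{(\rho+1)/2}=O(n).
\end{equation}

\textbf{A scale} is a number $\theta=2^i$ with $i\in\mathbb Z$. A \emph{$\theta$-atom} is a maximal node $X$ with $\mu(X)\le\theta/2$. The $\theta$-atoms partition $V$. A $\theta$-atom $X$ is \emph{exposed} if $r(X)\le2\theta$. In that case $r(X)/2\le\theta<2\mu(\pa(X))$, so only finitely many scales have exposed atoms.

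Let $F[x]$ be the forest formed by the tree edges of weight at most $x$, and let $\Lambda(x)$ be its total weight.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[(a)] For every $c>0$, the sum of $\Lambda(c\theta)/\theta$ over all scales $\theta$ is at most $2cn$.
\item[(b)] A set $A$ that is connected in $F$ and has $\mu(A)>\theta/2$ can be partitioned into at most $10\mu(A)/\theta$ \emph{pieces} of diameter at most $\theta/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
A tree edge of weight $x$ contributes $x\sum_{\theta\ge x/c}1/\theta\le2c$ to the sum in (a). For (b), walk around the subtree on $A$ by a tour of length $2\mu(A)$. Cut the tour into intervals of length $\theta/4$, and assign each vertex to the interval of its first visit. This gives at most $1+8\mu(A)/\theta\le10\mu(A)/\theta$ pieces.
\end{proof}

\subsection{Advancing the Clock}\label{sec:clock}

Let $U(v)$ be the distance from $s$ to $v$ in the graph of known edges, which contains $F$. The value $U(v)$ never increases, and
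\begin{equation}\label{eq:lip}
D(v)\le U(v)\le U(u)+\delta(u,v)\qquad\text{for all }u,v.
\end{equation}
A vertex $u$ will be settled only when $U(u)\le\lambda(u)$. The \emph{deficit} of an edge $e=(u,v)$ with $u\in S$ is
\[
\dfc(e)=U(v)-\arr(e).
\]
Deficits never increase, and known edges have deficit at most $0$. A set $X\subseteq V\setminus S$ is \emph{clean} if every edge from $S$ to $X$ has deficit at most $\diam(X)$.

\textbf{The operation} $\text{scan}(X,Y)$, for $X\subseteq V\setminus S$, makes one call on the arrays of $Y$. Among the edges between $S$ and $X$ that appear in these arrays, it finds one of least arrival time. Afterwards \emph{all} these edges have deficit at most $\diam(X)$. Indeed, if $e^*$ is the edge found, then $U(v)\le\arr(e^*)+\diam(X)$ for all $v\in X$ by~\eqref{eq:lip}. In particular, $\text{scan}(X,X)$ makes $X$ clean.

\textbf{The operation} $\text{push}(u)$, for $u\in S$, moves through the array of $u$ from left to right. It repeatedly finds the next edge $e$ with $\dfc(e)>w(e)/2$ under the current values of $U$, and this edge becomes known. Afterwards every edge $e$ out of $u$ satisfies
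\begin{equation}\label{eq:push}
\dfc(e)\le w(e)/2.
\end{equation}

\textbf{A task} is a pair $(X,\theta)$ consisting of a nonempty vertex set and a scale. The algorithm uses a finite family of tasks, determined by $F$ and the degrees, and executes each at most once. Sections~\ref{sec:tasks} and~\ref{sec:deep} construct the family and prove the following properties.
\begin{enumerate}
\item[(T1)] Every task $(X,\theta)$ has $\diam(X)\le\theta/2$.
\item[(T2)] Every exposed $\theta$-atom $X$ is contained in the set of some task of scale $\theta$. If $\theta<r(X)$, then $(X,\theta)$ is itself a task.
\item[(T3)] At the end of the execution of $(X,\theta)$, the set $X$ is clean.
\end{enumerate}

\textbf{The clock} $\tau$ starts at $0$, with $S$ empty. An unexecuted task $(X,\theta)$ is \emph{due} if $\min_{v\in X}U(v)\le\tau+\theta$. Until $S=V$, the algorithm applies the first applicable rule:
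\begin{enumerate}
\item If some task is due, execute a due task of largest scale.
\item If some $v\notin S$ has $U(v)\le\tau$, settle $v$ with $\lambda(v):=\tau$ and run $\text{push}(v)$.
\item Increase $\tau$ to the least value at which rule 1 or rule 2 applies.
\end{enumerate}
The loop terminates because there are finitely many tasks. No vertex of $X$ is settled before a task $(X,\theta)$ is executed, since a vertex of $X$ that qualifies for rule 2 makes the task due. If the task is executed at clock value $\tau_1$, then by~\eqref{eq:lip} we have, from then on,
\begin{equation}\label{eq:due}
U(v)\le\tau_1+\theta+\diam(X)\qquad\text{for all }v\in X.
\end{equation}

\begin{lemma}\label{lem:correct}
Assume (T1)--(T3). At all times, $\lambda(u)=U(u)=D(u)$ for $u\in S$, and $D(v)\ge\tau$ for $v\notin S$.
\end{lemma}
\begin{proof}
We use induction on the execution. Rule 1 preserves the statement. In rule 2 we have $\tau\le D(v)\le U(v)\le\tau$, so the label is correct.

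Suppose that rule 3 moves the clock to $\tau'$, although some unsettled vertex has distance less than $\tau'$. The source is settled before rule 3 is first used. Let $e=(u,v)$ be the first edge leaving $S$ on a shortest path to that vertex, so that $\arr(e)<\tau'$. Let $\Delta$ be the current deficit of $e$. By the choice of $\tau'$ we have $U(v)\ge\tau'$, so $\Delta>0$. Likewise, an unexecuted task $(X,\theta)$ with $v\in X$ has $U(v)\ge\tau'+\theta$, so $\Delta>\theta$. Thus every task that contains $v$ and has scale at least $\Delta$ has been executed.

We next find a task $(X',\theta)$ with
\begin{equation}\label{eq:witness}
v\in X'\qquad\text{and}\qquad\diam(X')<\Delta\le\theta<w(e).
\end{equation}
Let $\theta_0$ be the scale with $\theta_0/2<\Delta\le\theta_0$. By~\eqref{eq:push}, $\theta_0<2\Delta\le w(e)$. Let $X$ be the $\theta_0$-atom containing $v$, and note that $\mu(X)<\Delta$.

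If $X$ is exposed, then (T1) and (T2) give~\eqref{eq:witness} with $\theta=\theta_0$.

Otherwise $r(X)>2\theta_0$. We have $u\notin X$, since $u\in X$ would give $U(v)\le\lambda(u)+\mu(X)<\arr(e)+\Delta$. Hence $X\ne V$, and $w(e)\ge r(X)$ by~\eqref{eq:node}. Let $\theta$ be the scale with $\theta<r(X)\le2\theta$. Then $\theta>\theta_0$ and $\mu(\pa(X))\ge r(X)>\theta$, so $X$ is an exposed $\theta$-atom. By (T2), $(X,\theta)$ is a task, and it satisfies~\eqref{eq:witness}.

The task in~\eqref{eq:witness} has been executed. If this happened after $u$ was settled, then $\Delta\le\diam(X')$ by (T3). If it happened before, then the clock was at most $\lambda(u)$, and~\eqref{eq:due} gives
\[
U(v)\le\lambda(u)+\theta+\diam(X')<\arr(e)+\Delta.
\]
Both cases are contradictions.
\end{proof}

\begin{lemma}\label{lem:pushcost}
All push operations together can be implemented at cost $O(\sqrt{nm})$.
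\end{lemma}
\begin{proof}
We first show that pushes find at most $160n$ edges. For each scale $\theta$, partition every component of $F[2\theta]$ of length greater than $\theta/2$ into pieces by Lemma~\ref{lem:count}(b). By part (a), there are at most $40n$ pieces over all scales.

Suppose that a push finds $e=(u,v)$, and let $\theta$ be the scale with $\theta\le w(e)<2\theta$. By the cycle property, $u$ and $v$ lie in one component $A$ of $F[2\theta]$. Just before $e$ is found,
\[
\lambda(u)+\tfrac32w(e)<U(v)\le\lambda(u)+\mu(A).
\]
So $\mu(A)>\theta$, and we charge $e$ to the piece of scale $\theta$ that contains $v$.

Let $e_1,\dots,e_k$ be the edges charged to one piece, in the order found, with $e_i=(u_i,v_i)$. Just before $e_{i+1}$ is found, $U(v_{i+1})\le\arr(e_i)+\theta/4$ and $\dfc(e_{i+1})>\theta/2$. Hence $\arr(e_{i+1})<\arr(e_i)-\theta/4$. On the other hand, labels are assigned in nondecreasing order, so
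\[
\arr(e_k)\ge\lambda(u_1)+\theta>\arr(e_1)-\theta.
\]
It follows that $k\le4$, which proves the count.

To find the next qualifying edge, make calls on the next $1,2,4,\dots$ entries, truncated at the end of the array, with score $0$ for qualifying entries and $\infty$ for the others. Advancing by $j$ entries, to such an edge or to the end of the array, costs $O(\sqrt j)$. If $\text{push}(u)$ finds $f_u$ edges, its cost is therefore $O(\sqrt{(f_u+1)\deg(u)})$. By the Cauchy--Schwarz inequality, the sum over $u$ is $O(\sqrt{161n\cdot2m})$.
\end{proof}

\subsection{Structure of Tasks}\label{sec:tasks}

Scanning every exposed atom separately would satisfy (T1)--(T3), but it can be too expensive for two reasons. A small light atom may stay exposed for many scales, and the atoms along a heavy path may be large and almost equal. We deal with the first problem here and with the second in Section~\ref{sec:deep}.

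A pair $(B,\theta)$ is \emph{live} if $B$ is a light node, $r(B)\le2\theta$ and $\mu(\pa(B))>\theta/2$. Every light exposed $\theta$-atom gives a live pair. A live pair is \emph{young} if $\theta<8M(B)r(B)$, and \emph{old} otherwise.

\textbf{Young pairs} are few. For a node $B$ of rank $\rho$, the scale lies in $[r(B)/2,\,2^{\rho+4}r(B))$, so there are at most $\rho+5$ choices. By~\eqref{eq:light},
\begin{equation}\label{eq:young}
\sum_{(B,\theta)\text{ young}}\sqrt{M(B)}=O(n).
\end{equation}

\textbf{Old pairs} have $\mu(B)\le\theta/8$, by~\eqref{eq:node}. The \emph{age} of an old pair is $g=\lfloor\lg(\theta/r(B))\rfloor$, and it is at least $\operatorname{rank}(B)+3$. The node and the age determine the scale, and each rank has total mass at most $3n$. Therefore, for each $g$,
\begin{equation}\label{eq:old}
\sum_{(B,\theta)\text{ old of age }g}M(B)\le3ng.
\end{equation}
For an old pair of age $g$, the node $\pa(B)$ has length greater than $\theta/2$, and all its tree edges weigh at most $r(B)\le\theta/2^g$.

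\textbf{Groups} collect old pairs that lie close together. For each $\theta$ and $g$, partition every component of $F[\theta/2^g]$ of length greater than $\theta/2$ into pieces by Lemma~\ref{lem:count}(b). The node $B$ of an old pair of scale $\theta$ and age $g$ lies in such a component. Assign it to one piece that it meets. The union of the nodes assigned to a piece, if nonempty, is a \emph{group} of scale $\theta$ and age $g$. Its diameter is at most $\theta/8+\theta/4+\theta/8=\theta/2$. By Lemma~\ref{lem:count}(a), there are at most $20n/2^g$ groups of age $g$ over all scales. The Cauchy--Schwarz inequality and~\eqref{eq:old} give
\begin{equation}\label{eq:groups}
\sum_{\text{groups }Z}\sqrt{M(Z)}\le\sum_{g\ge3}\sqrt{\frac{20n}{2^g}\cdot3ng}=O(n).
\end{equation}

The family of tasks consists of:
\begin{enumerate}
\item[(i)] every young pair $(B,\theta)$ in which $B$ is a $\theta$-atom;
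\item[(ii)] every pair $(Z,\theta)$ in which $Z$ is a group of scale $\theta$;
\item[(iii)] every pair $(H,\theta)$ in which $H$ is an exposed $\theta$-atom and a heavy child.
\end{enumerate}
A task $(H,\theta)$ of type (iii) is \emph{deep} if the top $T$ of the heavy path of $H$ has $r(T)>2\theta$. Every task $(X,\theta)$ that is not deep is executed by $\text{scan}(X,X)$.

\begin{lemma}\label{lem:shallow}
The family satisfies (T1) and (T2). The tasks that are not deep satisfy (T3) and have total cost $O(\sqrt{nm})$.
\end{lemma}
\begin{proof}
Atoms and groups have diameter at most $\theta/2$, which is (T1). An exposed atom is not the root. If it is heavy, it is a task of type (iii). If it is light, it is a task of type (i) or lies in a group, and the latter requires $\theta>r(X)$. This is (T2). Property (T3) holds for $\text{scan}(X,X)$.

The costs of types (i) and (ii) are bounded by~\eqref{eq:young} and~\eqref{eq:groups}. Consider a task $(H,\theta)$ of type (iii) whose top $T$ has $r(T)\le2\theta$. Then $T$ is light. As a proper ancestor of a $\theta$-atom, it satisfies $\theta<2\mu(T)\le2M(T)r(T)$. Hence $(T,\theta)$ is a young pair. A heavy path contains at most one $\theta$-atom, so distinct tasks give distinct pairs. Since $M(H)\le M(T)$, these tasks are also covered by~\eqref{eq:young}.
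\end{proof}

\subsection{Handling Deep Tasks}\label{sec:deep}

Fix a heavy path with top $T$ and deep tasks $(H_1,\theta_1),\dots,(H_k,\theta_k)$, where $k\ge1$ and $\theta_1>\dots>\theta_k$. Then $H_1\supseteq\dots\supseteq H_k$. Whenever task $i+1$ is due, task $i$ is due or has been executed. By rule 1, the tasks are therefore executed in the order $1,\dots,k$.

We avoid searching the large sets $H_i$ again and again. The point is that a new edge of positive deficit into $H_i$ must come from nearby, so it can be found in the array of its \emph{other} endpoint.

\textbf{The shell} of task $i$ is $Y_i=A_i\setminus H_i$, where $A_i$ is the lowest ancestor of $H_i$ with $r(A_i)>2\theta_i$. Since $H_i$ is exposed and the task is deep, $A_i$ is a proper ancestor of $H_i$ on the same heavy path. It is a component of $F[2\theta_i]$. The shell is the disjoint union of the light children $B$ of the nodes $X$ with $H_i\subsetneq X\subseteq A_i$. Each such $B$ has $r(B)\le2\theta_i$ and $\mu(\pa(B))>\theta_i/2$, so $(B,\theta_i)$ is live. We say that these pairs \emph{belong} to task $i$. A live pair belongs to at most one deep task in the whole family, because its scale and the heavy path of $\pa(B)$ determine that task.

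\begin{lemma}\label{lem:shells}
For $p\le q$ we have $A_p\setminus H_q\subseteq Y_p\cup\dots\cup Y_q$. Moreover, the sum of $\sqrt{M(Y_i)}$ over the deep tasks of all heavy paths is $O(n)$.
\end{lemma}
\begin{proof}
We first show that $H_i\subseteq A_{i+1}$. Otherwise $A_{i+1}\subsetneq H_i$, and so
\[
2\theta_{i+1}<r(A_{i+1})\le\mu(H_i)\le\theta_i/2.
\]
Let $\theta$ be the scale with $\theta<r(A_{i+1})\le2\theta$. Then $\theta_{i+1}<\theta<\theta_i$. Let $H$ be the $\theta$-atom containing the leaf of the heavy path. Since $\mu(\pa(A_{i+1}))>\theta$, we have $H\subseteq A_{i+1}$. Thus $H$ is a heavy child on this path, $r(H)\le2\theta$, and $r(T)>2\theta$. So $(H,\theta)$ is a deep task strictly between tasks $i$ and $i+1$, a contradiction.

Now let $v\in A_p\setminus H_q$, and take the least $i\ge p$ with $v\notin H_i$. Either $i=p$ or $v\in H_{i-1}\subseteq A_i$. In both cases $v\in Y_i$, which proves the inclusion.

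For the sum, split each shell into the nodes of its young pairs and, for each age $g$, the union $Y_i^g$ of the nodes of its old pairs of age $g$. The square root is subadditive, so the parts can be bounded separately. Young pairs contribute $O(n)$ by~\eqref{eq:young}.

If $Y_i^g$ is nonempty, then $A_i$ contains tree edges of weight at most $\theta_i/2^g$ whose total weight exceeds $\theta_i/2$. Deep tasks of one scale $\theta$ lie on different heavy paths, so their sets $A_i$ are different components of $F[2\theta]$ and are disjoint. For fixed $g$, the number of nonempty sets $Y_i^g$ is therefore at most
\[
\sum_\theta\frac{2\Lambda(\theta/2^g)}{\theta}\le\frac{4n}{2^g}.
\]
By~\eqref{eq:old} and the Cauchy--Schwarz inequality, old pairs contribute at most $\sum_g\sqrt{(4n/2^g)\cdot3ng}=O(n)$.
\end{proof}

\textbf{The interval tree} of the path is a binary tree with root $[1,k]$ whose leaves are the single indices. An internal node $[p,q]$ has children $[p,b]$ and $[b+1,q]$ for some $b$. We balance it by bisection, as in~\cite{Meh75}, using the weights $y_i=M(Y_i)>0$ and $y(I)=\sum_{i\in I}y_i$. To \emph{process} an interval $I$ with at least two indices, choose an index such that the parts of $I$ strictly to its left and right each weigh at most $y(I)/2$. Separate the index from these parts by at most two binary splits, and process the parts recursively.

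The weights of the processed intervals that contain a given index at least halve from one to the next. Hence
\begin{equation}\label{eq:tree}
\sum_{I\text{ internal}}\sqrt{y(I)}\le2\sum_{I\text{ processed}}\sqrt{y(I)}
=2\sum_i y_i\sum_{\substack{I\ni i\\ I\text{ processed}}}\frac1{\sqrt{y(I)}}\le7\sum_i\sqrt{y_i}.
\end{equation}

\textbf{The execution} of deep task $i$ consists of the following scans.
\begin{enumerate}
\item If $i=1$, run $\text{scan}(H_k,H_k)$.
\item For every internal node $[p,q]$ with children $[p,b]$ and $[b+1,q]$:
\begin{enumerate}
\item[i.] if $i=p$, run $\text{scan}(H_b,\,A_p\setminus H_q)$;
\item[ii.] if $i=b+1$, run $\text{scan}(H_q,\,A_p\setminus H_q)$.
\end{enumerate}
\end{enumerate}
The first argument of each scan is a subset of $H_i$, so it contains no settled vertex.

\begin{lemma}\label{lem:deep}
The deep tasks satisfy (T3) and have total cost $O(\sqrt{nm})$.
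\end{lemma}
\begin{proof}
We prove that, for every node $[p,q]$ of the interval tree, $H_q$ is clean at the end of the execution of task $p$. For a leaf this is (T3). For the root it follows from step 1. Assume that it holds for $[p,q]$, and recall that $S$ does not change during the execution of a task.

Consider the left child $[p,b]$. At the end of task $p$, the edges from $S$ to $H_q$ have deficit at most $\diam(H_q)\le\diam(H_b)$. The edges from $S$ to $H_b\setminus H_q$ appear in the arrays of $A_p\setminus H_q$, so step 2.i bounds their deficits by $\diam(H_b)$. Thus $H_b$ is clean.

Consider the right child $[b+1,q]$. Let $e=(u,v)$ be an edge from $S$ to $H_q$ that has positive deficit at the end of task $b+1$. If $u$ was settled before task $p$, then $\dfc(e)\le\diam(H_q)$ by assumption. Otherwise $\lambda(u)$ is at least the clock value at task $p$. Then~\eqref{eq:due} and (T1) give $U(v)\le\lambda(u)+\frac32\theta_p$, so $w(e)<\frac32\theta_p<r(A_p)$. By~\eqref{eq:node}, $u\in A_p$. Also $u\notin H_q$, because $u$ is settled. Hence $e$ appears in the arrays of $A_p\setminus H_q$, and step 2.ii gives $\dfc(e)\le\diam(H_q)$. This completes the induction.

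Step 1 costs at most $\sqrt{d\,M(T)}$ per heavy path, which sums to $O(n\sqrt d)$ by~\eqref{eq:light} and $M(V)\le3n$. An internal node $I$ causes two scans, each of cost at most $\sqrt{d\,y(I)}$ by the first part of Lemma~\ref{lem:shells}. By~\eqref{eq:tree} and the second part of that lemma, these scans cost $O(n\sqrt d)$ over all heavy paths.
\end{proof}

\begin{theorem}\label{thm:array}
SSSP in an undirected graph in the array model can be solved by calls of total cost $O(\sqrt{nm})$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:shallow} and~\ref{lem:deep} establish (T1)--(T3) without assuming that the labels are correct. By Lemma~\ref{lem:correct}, the algorithm ends with $U=D$, so the known edges contain a shortest-path tree. It extends to the original graph through the contracted edges of weight zero. Vertices outside the component of $s$ have distance $\infty$. The spanning forest costs $O(\sqrt{nm})$, and Lemmas~\ref{lem:pushcost}, \ref{lem:shallow} and~\ref{lem:deep} bound all other calls.
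\end{proof}

\section{Shortest Paths with Quantum Queries}\label{sec:quantum}

It remains to remove the oracle. A quantum query to an input $x$ maps $|j\rangle|z\rangle$ to $|j\rangle|z\oplus x_j\rangle$, where the entry $x_j$ is encoded in binary. For a function $f$ on a finite set of inputs, $Q(f)$ is the least number of queries that computes $f$ with probability at least $2/3$ on every input. We use two published results.

\textbf{Minimum finding.} The minimum of $N$ distinct values can be found with bounded error using $O(\sqrt N)$ queries~\cite{DH96}. We apply this to the pairs (score, position), each of which can be evaluated with $O(1)$ queries, and then read the winning entry. So the answer to a call on $P$, viewed as a function of the input, has quantum query complexity $O(\sqrt{|P|})$.

\textbf{The adversary characterization.} Let $\gamma(f)$ be the least number for which there are vectors $\alpha_{x,j}$ and $\beta_{x,j}$ such that, for all inputs $x$ and $y$,
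\begin{equation}\label{eq:adv}
\sum_{j:\,x_j\ne y_j}\langle\alpha_{x,j},\beta_{y,j}\rangle=\mathbf 1[f(x)\ne f(y)],\qquad
\sum_j\|\alpha_{x,j}\|^2\le\gamma(f),\qquad\sum_j\|\beta_{y,j}\|^2\le\gamma(f).
\end{equation}
Lee, Mittal, Reichardt, \v Spalek and Szegedy~\cite[Theorems 1.1 and 3.4]{LMRSS11} proved that $Q(f)=\Theta(\gamma(f))$. This holds for partial functions with arbitrary finite input and output alphabets, and the constants are absolute.

The next lemma is the usual direct-sum composition of solutions to~\eqref{eq:adv}; see~\cite{BJY24} for much more general statements. We include the short proof.

\begin{lemma}\label{lem:compose}
Suppose that a deterministic algorithm makes calls of total cost at most $\kappa$ on every valid input. Then its output can be computed with bounded error using $O(\kappa)$ quantum queries.
\end{lemma}
\begin{proof}
View the algorithm as a finite decision tree. An internal node $\nu$ makes a call on a set $P_\nu$ and branches on the answer $f_\nu(x)$. The set and the scoring rule are fixed by $\nu$, so $f_\nu$ is defined on all valid inputs. By the two results above, $f_\nu$ has a solution $\alpha^\nu,\beta^\nu$ of~\eqref{eq:adv} with value $O(\sqrt{|P_\nu|})$. Let $f(x)$ be the leaf reached by $x$, and define
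\[
\alpha_{x,j}=\bigoplus_\nu\mathbf 1[x\text{ reaches }\nu]\,\alpha^\nu_{x,j},\qquad
\beta_{x,j}=\bigoplus_\nu\mathbf 1[x\text{ reaches }\nu]\,\beta^\nu_{x,j}.
\]
For these vectors, the first sum in~\eqref{eq:adv} counts the nodes $\nu$ that both $x$ and $y$ reach and at which $f_\nu(x)\ne f_\nu(y)$. There is exactly one such node if $f(x)\ne f(y)$, and none otherwise. The squared norms add up along the path of the input, to $O(\kappa)$. Hence $\gamma(f)=O(\kappa)$ and $Q(f)=O(\kappa)$. The leaf determines the output.
\end{proof}

\begin{theorem}\label{thm:qmatrix}
In the matrix model, the bounded-error quantum query complexity of SSSP with nonnegative weights is $\Theta(n^{3/2})$, both for directed and for undirected graphs. The constant in the upper bound does not depend on the weight set $W$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:compose} to Theorem~\ref{thm:matrix}. An undirected graph is the special case of a symmetric matrix. The lower bound is due to~\cite{DHHM06}; Appendix~\ref{app:lower} verifies it for undirected graphs with weights $1$ and $2$.
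\end{proof}

\begin{theorem}\label{thm:qarray}
Let $n\le m\le\binom n2$. In the array model, the bounded-error quantum query complexity of SSSP in undirected graphs with $n$ vertices, at most $m$ edges and nonnegative weights is $\Theta(\sqrt{nm})$. The constant in the upper bound does not depend on $W$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:compose} to Theorem~\ref{thm:array}, whose proof uses $m$ only as an upper bound on the number of edges. The lower bound is again in Appendix~\ref{app:lower}.
\end{proof}

\section{Concluding Remarks}

We have determined the quantum query complexity of weighted shortest paths up to a constant factor in the matrix model, and for undirected graphs in the array model. In undirected graphs, a shortest-path tree thus costs the same as a minimum spanning tree in both models of~\cite{DHHM06}.

For directed graphs in the array model, the complexity still lies between $\Omega(\sqrt{nm})$ and $O(\sqrt{nm}\lg n)$. Neither of our structures applies there. The first needs access to a chosen submatrix. The second needs the symmetric metric $\delta$ and the ability to find an edge from either endpoint.

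Our bounds count queries only. Lemma~\ref{lem:compose} gives no bound on the number of gates between queries, and we have not addressed whether the same query bounds can be attained with a comparable running time.

\appendix

\section{Lower Bound for Undirected Graphs}\label{app:lower}

This bound is not new. We give a version of the argument of~\cite{DHHM06} to confirm that it applies to undirected graphs.

Let $h=\lfloor(n-1)/2\rfloor$ and $k=\min(h,\lfloor m/(h+1)\rfloor)$, so that $k=\Theta(m/n)$. Join $s$ to $k$ \emph{hubs} by edges of weight $1$. Join each hub to each of $h$ \emph{terminals} by an edge of weight $1$ or $2$, and leave the other vertices isolated. There are $k(h+1)\le m$ edges. Only the $hk$ binary choices of weight are unknown, and a query in either model can be simulated by $O(1)$ queries to these bits. A terminal has distance $2$ if it has an edge of weight $1$, and distance $3$ otherwise.

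Ambainis's theorem~\cite{Amb02} has the following special case. Suppose that every string in a set $\mathcal X$ is at Hamming distance one from at least $a$ strings in a disjoint set $\mathcal Y$, and every string in $\mathcal Y$ is at Hamming distance one from at least $b$ strings in $\mathcal X$. Then distinguishing $\mathcal X$ from $\mathcal Y$ takes $\Omega(\sqrt{ab})$ quantum queries.

Let $\mathcal X$ consist of the inputs in which exactly $\lfloor h/2\rfloor$ terminals have one edge of weight $1$ each and the other terminals have none. Define $\mathcal Y$ in the same way with $\lfloor h/2\rfloor+1$ terminals. The distances distinguish the two sets, and we may take $a=\lceil h/2\rceil k$ and $b=\lfloor h/2\rfloor+1$. This gives $\Omega(h\sqrt k)=\Omega(\sqrt{nm})$. Taking $k=h$ gives $\Omega(n^{3/2})$ in the matrix model.

\section{Notation Glossary}\label{app:glossary}

\begin{center}
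\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Notation} & \textbf{Definition} & \textbf{Section}\\
\midrule
$D(v)$, $\lambda(v)$ & True distance and label of $v$. & \ref{sec:oracle}\\
$S$, $\arr(e)$ & Settled vertices; label of the tail of $e$ plus $w(e)$. & \ref{sec:oracle}\\
$R_\ell$, $C_\ell$, $c_\ell(u)$ & Row set, column set and claim of $u$ at level $\ell$. & \ref{sec:levels}\\
$F$, $\delta$ & Minimum spanning tree and its metric. & \ref{sec:merge}\\
$F[x]$, $\Lambda(x)$ & Tree edges of weight at most $x$; their total weight. & \ref{sec:merge}\\
$\mu(X)$, $M(X)$ & Length and mass of $X$. & \ref{sec:merge}\\
$r(X)$ & Weight at which node $X$ merges with its sibling. & \ref{sec:merge}\\
$\theta$, $\tau$ & A scale; the clock. & \ref{sec:merge}, \ref{sec:clock}\\
$U(v)$ & Distance from $s$ to $v$ along known edges. & \ref{sec:clock}\\
$\dfc(e)$ & $U(v)-\arr(e)$, for an edge $e$ into $v$. & \ref{sec:clock}\\
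$g$ & Age of an old pair. & \ref{sec:tasks}\\
$H_i$, $A_i$, $Y_i$ & Atom, enclosing component and shell of a deep task. & \ref{sec:deep}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
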